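\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmT}{Theorem T}
\newtheorem*{thmY}{Theorem Y}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[Tate's and Yoshida's theorems for fusion systems]{Short proofs of Tate's and Yoshida's theorems for fusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tate's theorem for saturated fusion systems, a result of D\'iaz, Glesser, Park and Stancu. It consists of one transfer computation, made with a suitably chosen transversal in a characteristic biset. The same transfer formula also yields their version of Yoshida's theorem.
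\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a finite group and let $H$ be a subgroup of index prime to $p$. Two classical theorems compare the $p$-group quotients of $G$ with those of $H$. By a theorem of Tate \cite{Tate}, if the largest elementary abelian $p$-quotients of $G$ and $H$ are isomorphic, then so are their largest $p$-quotients. By a theorem of Yoshida \cite{Yoshida}, this happens when $H$ is the normalizer of a Sylow $p$-subgroup that does not map onto $C_p\wr C_p$.

D\'iaz, Glesser, Park and Stancu \cite{DGPS} extended both theorems to saturated fusion systems, where the three kinds of $p$-quotient are recorded by the subgroups below. For $B\leq\Aut(P)$ we write $[P,B]=\la x^{-1}\alpha(x)\mid x\in P,\ \alpha\in B\ra$.

\begin{dfn}
The \emph{hyperfocal}, \emph{focal} and \emph{elementary focal} subgroups of a saturated fusion system $\CF$ on a finite $p$-group $S$ are, respectively,
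\begin{align*}
O^p_\CF(S)&=\la [P,O^p(\Aut_\CF(P))]\mid P\leq S\ra,\\
A^p_\CF(S)&=\la [P,\Aut_\CF(P)]\mid P\leq S\ra,\\
E^p_\CF(S)&=\Phi(S)A^p_\CF(S).
\end{align*}
\end{dfn}

Our main purpose is to give a simpler proof of the fusion system version of Tate's theorem.

\begin{thmT}[{\cite{DGPS}}]
For saturated fusion systems $\CH\subseteq\CF$ on the same finite $p$-group $S$, each of the following equalities implies the other two.
\begin{enumerate}
\item $E^p_\CF(S)=E^p_\CH(S)$.
\item $A^p_\CF(S)=A^p_\CH(S)$.
\item $O^p_\CF(S)=O^p_\CH(S)$.
\end{enumerate}
\end{thmT}

The only earlier proof of the full statement known to us is that of \cite{DGPS}. It adapts an induction of Gagola and Isaacs \cite{GI}, and so has to compare the transfer of $\CF$ with the transfers of its subsystems of $p$-power index. This requires the classification of those subsystems \cite{BCGLO}, characteristic idempotents in the $p$-local double Burnside ring \cite{Ragnarsson}, the description of invariant subsystems by idempotents \cite{RS}, and a commutation formula relating the idempotents of a system and a subsystem. Quotient systems and the identity $O^p(O^p(\CF))=O^p(\CF)$ are also used.

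The proof below needs none of these tools, and no induction. Put $U=O^p_\CF(S)$ and take any characteristic biset $\Omega$ for $\CF$. We observe that $\Omega/S$ has a transversal $(t_i)$ for which the elements $h_i(x)\in S$ defined by $xt_i=t_{xi}h_i(x)$ all lie in $xU$. For an $S$-invariant homomorphism $\lambda\colon U\to\FF_p$ we can then form
\[
x\longmapsto\sum_i\lambda\bigl(x^{-1}h_i(x)\bigr).
\]
This is a homomorphism on $S$, and it restricts on $U$ to $-|\Omega/S|\,\lambda$. So $\lambda$ extends to $S$, and Theorem T follows at once. We quote just two results on fusion systems, both also used in \cite{DGPS}: the existence of $\Omega$ and Alperin's fusion theorem.

As in \cite{DGPS}, one recovers a nilpotency criterion, which Cantarero, Scherer and Viruel \cite{CSV} proved using classifying spaces.

\begin{cor}\label{cor:nilpotent}
A saturated fusion system $\CF$ on a finite $p$-group $S$ for which restriction $H^1(\CF;\FF_p)\to H^1(S;\FF_p)$ is an isomorphism is equal to $\CF_S(S)$.
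\end{cor}

When the equalities in Theorem T hold, $\CH$ is said to \emph{control transfer} in $\CF$. We also include a proof of the second main result of \cite{DGPS}.

\begin{thmY}[{\cite{DGPS}}]
Let $S$ be a finite $p$-group with no quotient isomorphic to $C_p\wr C_p$. Then $N_\CF(S)$ controls transfer in every saturated fusion system $\CF$ on $S$.
\end{thmY}

\textbf{Organization of the paper:} Section \ref{S:biset} sets up the transfer. Theorem Y is proved in Section \ref{S:Yoshida}, which is not needed afterwards. Section \ref{S:hyp} contains the extension theorem for the hyperfocal subgroup, and Section \ref{S:Tate} deduces Theorem T and Corollary \ref{cor:nilpotent}. A standard consequence of Alperin's theorem is proved in the appendix.

\textbf{Sources of the ideas:} Averaging over a transversal to split an abelian normal subgroup goes back to Gasch\"utz \cite{Gaschutz}, and Brandis \cite{Brandis} gave an elementary treatment by crossed homomorphisms. For finite groups, the approach to Tate's theorem through invariant linear characters is Thompson's \cite{Thompson}, and the approach through direct factors is that of \cite{GI}. The statement of our extension theorem is contained in \cite[Proposition 5.3]{DGPS}; see also \cite[\S2]{KLN}. What we add is its direct proof, by way of Lemma \ref{lem:transversal}. For Theorem Y we claim only a streamlining: the strategy, including the choice of an element of least order, is the classical one found in \cite{Yoshida}, \cite[Chapter 10]{Isaacs} and \cite{DGPS}.

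\section{Characteristic bisets and transfer}\label{S:biset}

From now on $\CF$ is a saturated fusion system on a finite $p$-group $S$. Elements $x,x'\in S$ are \emph{$\CF$-conjugate} if $x'=\varphi(x)$ for some $\varphi\in\Hom_\CF(\la x\ra,S)$. Abelian groups of coefficients are written additively. A homomorphism $\lambda$ defined on a normal subgroup of $S$ is \emph{$S$-invariant} if $\lambda(s^{-1}xs)=\lambda(x)$ for all $s\in S$ and all $x$ in that subgroup.

\subsection{Characteristic bisets}
Let $\Omega$ be a finite set with commuting left and right $S$-actions, the right action being free. Each $\omega\in\Omega$ determines a subgroup $P_\omega=\{x\in S\mid x\omega\in\omega S\}$ and a homomorphism $\varphi_\omega\colon P_\omega\to S$, given by $x\omega=\omega\varphi_\omega(x)$.

\begin{thm}[{\cite[Proposition 5.5]{BLO}}]\label{thm:biset}
There is such a set $\Omega$ with the following properties.
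\begin{enumerate}
\item[(a)] Every $\varphi_\omega$ is a morphism in $\CF$.
\item[(b)] For each $\varphi\in\Hom_\CF(P,S)$ there is a permutation $f$ of $\Omega$ such that $f(x\omega s)=\varphi(x)f(\omega)s$ for all $x\in P$, $\omega\in\Omega$ and $s\in S$.
\item[(c)] The integer $n=|\Omega|/|S|$ is prime to $p$.
\end{enumerate}
\end{thm}

In \cite{BLO}, condition (a) is stated for one point of each two-sided orbit. This is equivalent, since moving within an orbit changes $\varphi_\omega$ only by conjugations in $S$. We fix one such \emph{characteristic biset} $\Omega$.

\subsection{Transfer}
The set $I=\Omega/S$ of right orbits is a left $S$-set with $n$ elements. Choose a \emph{transversal}, that is, a point $t_i$ in each orbit $i\in I$, and define $h_i(x)\in S$ by
\[
xt_i=t_{xi}\,h_i(x)\qquad(x\in S,\ i\in I).
\]
Computing $xyt_i$ in two ways gives
\begin{equation}\label{eq:cocycle}
h_i(xy)=h_{yi}(x)\,h_i(y).
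\end{equation}
On the stabilizer of $i$, the map $h_i$ is the $\CF$-morphism $\varphi_{t_i}$.

The next lemma is the usual evaluation of a transfer cycle by cycle. For $N=S$ it describes the transfer used in \cite{DGPS}.

\begin{lem}\label{lem:transfer}
Let $N\unlhd S$ satisfy $h_i(N)\subseteq N$ for all $i\in I$, and let $\lambda\colon N\to A$ be an $S$-invariant homomorphism to an abelian group. Then
\[
\lambda^*(x)=\sum_{i\in I}\lambda(h_i(x))
\]
defines a homomorphism $N\to A$ that takes equal values on $\CF$-conjugate elements of $N$. An orbit $C$ of $\la x\ra$ on $I$, of length $r$, contributes $\lambda(h_i(x^r))$ to this sum, for any $i\in C$.
\end{lem}

\begin{proof}
By \eqref{eq:cocycle}, $\lambda^*$ is a homomorphism and $h_i(x^r)=h_{x^{r-1}i}(x)\cdots h_{xi}(x)h_i(x)$. The latter gives the last assertion.

Let $\omega=t_is$ be any point of $\Omega$ lying over $C$. Then $x^r\omega=\omega y$, where $y=s^{-1}h_i(x^r)s\in N$. By $S$-invariance, $C$ contributes $\lambda(y)$. Now suppose that $x'=\varphi(x)\in N$ with $\varphi\in\Hom_\CF(\la x\ra,S)$, and take $f$ as in Theorem \ref{thm:biset}(b). It induces a permutation of $I$ taking the orbits of $\la x\ra$ to those of $\la x'\ra$, and $(x')^rf(\omega)=f(\omega)y$. Corresponding orbits therefore contribute equally, and $\lambda^*(x')=\lambda^*(x)$.
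\end{proof}

\section{Yoshida's theorem}\label{S:Yoshida}

Wreath products enter through the following well-known criterion.

\begin{lem}\label{lem:wreath}
Let $M$ be a maximal subgroup of $S$, let $z\in S-M$, and let $\mu\colon M\to\FF_p$ be a homomorphism. If $\sum_{k=0}^{p-1}\mu(z^{-k}xz^k)\neq0$ for some $x\in M$, then $S$ maps onto $C_p\wr C_p$.
\end{lem}

\begin{proof}
Let $R=\FF_p[X]/(X^p-1)$, and define a homomorphism from $M$ to the additive group of $R$ by $\rho(m)=\sum_{k=0}^{p-1}\mu(z^{-k}mz^k)X^k$. Since $z^p\in M$, we have $\rho(zmz^{-1})=X\rho(m)$, so $\rho(M)$ is an ideal. The coefficients of $\rho(x)$ have nonzero sum and $(X-1)^p=0$ in $R$, so $\rho(x)$ is a unit. Hence $\rho$ is onto.

The action of $S$ on the $p^2$ cosets of $\Ker(\mu)$ has kernel $\Ker(\rho)$, which has index $p^{p+1}$ in $S$. Its image is thus a Sylow $p$-subgroup of the symmetric group of degree $p^2$, and so is isomorphic to $C_p\wr C_p$.
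\end{proof}

We prove Theorem Y in the form (2) of Theorem T.

\begin{thmY}
Let $\CH=N_\CF(S)$. If $S$ has no quotient isomorphic to $C_p\wr C_p$, then $A^p_\CF(S)=A^p_\CH(S)$.
\end{thmY}

\begin{proof}
Let $D_\CF$ and $D_\CH$ be the groups of homomorphisms $S\to\mathbb{Q}/\mathbb{Z}$ that vanish on $A^p_\CF(S)$ and on $A^p_\CH(S)$, respectively. Lemma \ref{lem:transfer}, with $N=S$, gives a homomorphism $\lambda\mapsto\lambda^*$ from $D_\CH$ to $D_\CF$. As $[S,S]\leq A^p_\CH(S)\leq A^p_\CF(S)$, it suffices to show that this map is injective. So let $\lambda\in D_\CH$ have order $p$; we must show that $\lambda^*\neq0$. We regard $\lambda$ as taking values in $\FF_p$.

Choose $x\in S$ of least order with $\lambda(x)\neq0$, and consider the contribution to $\lambda^*(x)$ of an $S$-orbit $J\subseteq I$. If $J=\{i\}$, then $h_i\in\Aut_\CF(S)=\Aut_\CH(S)$, and $J$ contributes $\lambda(x)$. If $|J|>1$, choose a maximal subgroup $M$ of $S$ containing the stabilizer of a point of $J$. Being normal, $M$ contains the stabilizer of every point of $J$. We check that $J$ contributes $0$.

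If $x\notin M$, every orbit of $\la x\ra$ on $J$ has length $r$ divisible by $p$. For $i$ in such an orbit, $h_i(x^r)$ has the same order as $x^r$, so $\lambda(h_i(x^r))=0$ by the choice of $x$.

If $x\in M$, take $z\in S-M$ and an $M$-orbit $J_0\subseteq J$. Then $J$ is the disjoint union of the sets $z^kJ_0$ for $0\leq k<p$. By \eqref{eq:cocycle}, $\mu(m)=\sum_{i\in J_0}\lambda(h_i(m))$ is a homomorphism $M\to\FF_p$. For $g=z^k$ and $m=g^{-1}xg$, applying \eqref{eq:cocycle} to $xg=gm$ gives
\[
h_{gi}(x)\,h_i(g)=h_{mi}(g)\,h_i(m).
\]
Apply $\lambda$ and sum over $i\in J_0$. Since $m$ permutes $J_0$, we find that $gJ_0$ contributes $\mu(m)$. So $J$ contributes $\sum_{k=0}^{p-1}\mu(z^{-k}xz^k)$, which is $0$ by Lemma \ref{lem:wreath}.

The number of fixed points of $S$ on $I$ is congruent to $n$ modulo $p$. Therefore $\lambda^*(x)=n\lambda(x)\neq0$.
\end{proof}

\section{Transfer on the hyperfocal subgroup}\label{S:hyp}

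In this section $U=O^p_\CF(S)$, which is normal in $S$ by Lemma \ref{lem:inner}, and $A$ is a finite abelian $p$-group. We prove the following extension theorem.

\begin{thm}\label{thm:extension}
Every $S$-invariant homomorphism $\lambda\colon U\to A$ extends to a homomorphism $S\to A$.
\end{thm}

We need two lemmas. If $S$ is a Sylow $p$-subgroup of a finite group $G$, then $G=O^p(G)S$, so representatives for $G/S$ can be chosen inside $O^p(G)$. The first lemma is the substitute for this choice.

\begin{lem}\label{lem:transversal}
The transversal $(t_i)$ can be chosen so that $h_i(x)\in xU$ for all $x\in S$ and $i\in I$.
\end{lem}

\begin{proof}
We treat each $S$-orbit $J\subseteq I$ separately. Pick $\omega\in\Omega$ lying over $J$, and put $P=P_\omega$. Replacing $\omega$ by $\omega s$ leaves $P$ unchanged and replaces $\varphi_\omega(y)$ by $s^{-1}\varphi_\omega(y)s$. By Theorem \ref{thm:biset}(a) and Lemma \ref{lem:inner}, we may therefore assume that $\varphi_\omega(y)\in yU$ for all $y\in P$.

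As $g$ runs over a set of representatives for $S/P$, the points $g\omega g^{-1}$ form a transversal for $J$. Given $x\in S$, write $xg=ky$, where $k$ is a representative and $y\in P$. Then
\[
x\,(g\omega g^{-1})=k\omega\,\varphi_\omega(y)g^{-1}=(k\omega k^{-1})\cdot k\varphi_\omega(y)g^{-1},
\]
and $k\varphi_\omega(y)g^{-1}$ is congruent modulo $U$ to $kyg^{-1}=x$.
\end{proof}

The second lemma is a standard coprime action argument.

\begin{lem}\label{lem:vanish}
A homomorphism $\nu\colon U\to A$ that takes equal values on $\CF$-conjugate elements of $U$ is zero.
\end{lem}

\begin{proof}
Each group $O^p(\Aut_\CF(P))$ is generated by the $p'$-elements of $\Aut_\CF(P)$. Hence $U$ is generated by the elements $u=x^{-1}\alpha(x)$, where $x\in P\leq S$ and $\alpha\in\Aut_\CF(P)$ has order $m$ prime to $p$. The elements $\alpha^k(u)=\alpha^k(x)^{-1}\alpha^{k+1}(x)$ lie in $U$ and are $\CF$-conjugate to $u$, and
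\[
u\,\alpha(u)\cdots\alpha^{m-1}(u)=x^{-1}\alpha^m(x)=1.
\]
Thus $m\nu(u)=0$, and so $\nu(u)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:extension}]
Choose the transversal as in Lemma \ref{lem:transversal}. Then $d_i(x)=x^{-1}h_i(x)$ lies in $U$ for every $x\in S$, and \eqref{eq:cocycle} becomes
\[
d_i(xy)=\bigl(y^{-1}d_{yi}(x)y\bigr)\,d_i(y).
\]
Since $\lambda$ is $S$-invariant and $y$ permutes $I$, it follows that
\[
\theta(x)=\sum_{i\in I}\lambda(d_i(x))
\]
defines a homomorphism $\theta\colon S\to A$.

We also have $h_i(U)\subseteq U$. So Lemma \ref{lem:transfer} applies with $N=U$, and $\lambda^*=0$ by Lemma \ref{lem:vanish}. For $u\in U$ this gives
\[
\theta(u)=\lambda^*(u)-n\lambda(u)=-n\lambda(u).
\]
Multiplication by $n$ is invertible on $A$, and $-n^{-1}\theta$ is the required extension.
\end{proof}

\section{Tate's theorem}\label{S:Tate}

\begin{thmT}
For a saturated subsystem $\CH$ of $\CF$ on $S$, each of the following equalities implies the other two.
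\begin{enumerate}
\item $E^p_\CF(S)=E^p_\CH(S)$.
\item $A^p_\CF(S)=A^p_\CH(S)$.
\item $O^p_\CF(S)=O^p_\CH(S)$.
\end{enumerate}
\end{thmT}

\begin{proof}
Corollary \ref{cor:focal}, applied to $\CF$ and to $\CH$, gives $(3)\Rightarrow(2)\Rightarrow(1)$.

Suppose that (3) fails. Then $V=O^p_\CH(S)$ is a proper subgroup of $U=O^p_\CF(S)$, and both are normal in the $p$-group $S$. Choose $W\unlhd S$ with $V\leq W<U$ and $|U:W|=p$. As $U/W$ is central in $S/W$, a homomorphism $U\to\FF_p$ with kernel $W$ is $S$-invariant. By Theorem \ref{thm:extension} it extends to a homomorphism $S\to\FF_p$. The extension vanishes on $\Phi(S)V=E^p_\CH(S)$, but not on $U\leq E^p_\CF(S)$. So (1) fails.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:nilpotent}]
The hypothesis says that every homomorphism $\lambda\colon S\to\FF_p$ satisfies $\lambda\circ\varphi=\lambda|_P$ for all $\varphi\in\Hom_\CF(P,S)$. Hence $A^p_\CF(S)\leq\Phi(S)$, and (1) holds for $\CH=\CF_S(S)$. Theorem T gives $O^p_\CF(S)=1$. By Lemma \ref{lem:inner}, every morphism in $\CF$ is then conjugation by an element of $S$.
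\end{proof}

\appendix
\section{Fusion modulo the hyperfocal subgroup}

We use Alperin's fusion theorem \cite[Theorem A.10]{BLO} in this form: every morphism in $\CF$ is a composite of restrictions of elements of groups $\Aut_\CF(Q)$ with $Q$ fully $\CF$-normalized. The following consequence is well known; compare \cite[Lemma 3.4]{BCGLO}.

\begin{lem}\label{lem:inner}
The subgroup $U=O^p_\CF(S)$ is normal in $S$. For each $\varphi\in\Hom_\CF(P,S)$ there is $s\in S$ such that $\varphi(x)\in sxs^{-1}U$ for all $x\in P$.
\end{lem}

\begin{proof}
Conjugation by $S$ permutes the subgroups $[P,O^p(\Aut_\CF(P))]$, so $U\unlhd S$. The asserted property of $\varphi$ is therefore preserved by restriction and composition, and it is enough to check it on $\Aut_\CF(Q)$ for $Q$ fully normalized. By saturation, $\Aut_S(Q)$ is a Sylow $p$-subgroup of $\Aut_\CF(Q)$, so
\[
\Aut_\CF(Q)=\Aut_S(Q)\,O^p(\Aut_\CF(Q)).
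\]
Elements of the first factor clearly have the property, and those of the second have it with $s=1$.
\end{proof}

\begin{cor}\label{cor:focal}
We have $A^p_\CF(S)=[S,S]\,O^p_\CF(S)$ and $E^p_\CF(S)=\Phi(S)\,O^p_\CF(S)$.
\end{cor}

\begin{proof}
By definition $A^p_\CF(S)$ contains $[S,S]$ and $O^p_\CF(S)$, and by Lemma \ref{lem:inner} its generators lie in their product. The second equality follows because $[S,S]\leq\Phi(S)$.
\end{proof}

\end{document}
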